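\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title{Three-dimensional BGK modes in a magnetic field of arbitrary finite strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
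\maketitle

\begin{abstract}
We study stationary solutions of the Vlasov-Poisson system on $\R^3$ with a uniform magnetic field which tend to a Maxwellian in every spatial direction. We prove that such three-dimensional Bernstein-Greene-Kruskal modes exist for every finite, nonzero field strength, with a smooth, exponentially decaying potential and a bounded distribution function. First we show that cutoff functions of the two classical first integrals never suffice, and we determine a class of densities which they can generate. Then we cut a hole into the Maxwellian along KAM tori and cancel its charge exactly by such a cutoff function. The potential is fixed in advance, so the loss of derivatives of KAM theory does not enter the Poisson equation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stationary states of a collisionless electron gas in a homogeneous ion background and a uniform magnetic field are governed by the Vlasov-Poisson system
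\begin{gather}
\langle v,\nabla_xf\rangle+\langle\nabla\varphi-b\,v\times e_3,\nabla_vf\rangle=0,\label{eq:V}\\
\Delta\varphi=\int_{\R^3}f\,dv-1.\label{eq:P}
\end{gather}
Here $f=f(x,v)\ge0$, $x,v\in\R^3$, is the distribution function of the electrons and $\varphi=\varphi(x)$ is the electric potential. The units are the Debye length, the thermal velocity and the ion density, so that $b>0$ is the ratio of the cyclotron frequency to the plasma frequency. We look for solutions which are localized in all three directions:
\begin{equation}\label{eq:BC}
|\varphi(x)|+\sup_{v}\big|f(x,v)-M(|v|^2/2)\big|\to0\quad\text{as }|x|\to\infty,
\end{equation}
where $M(E):=(2\pi)^{-3/2}e^{-E}$.

One-dimensional structures of this type were found in 1957 by Bernstein, Greene and Kruskal \cite{BGK}, who prescribed the potential and solved an Abel equation for the trapped electrons. These BGK modes, or electron holes, are routinely observed by spacecraft, and they are usually localized across the magnetic field as well, see the review \cite{HutRev}. This raises the question whether exact three-dimensional BGK modes exist when the field is neither zero nor infinite. It was pointed out as unsolved by Ng, Bhattacharjee and Skiff \cite{NBS}, and again in \cite{Ng22}. In the present paper we answer it affirmatively for every $b>0$.

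Let us recall what is known. For the mathematical theory in one space dimension see \cite{LinZeng,STZ}. In the limit $b=\infty$ the electrons follow the field lines, and three-dimensional modes have been constructed in \cite{ChenParks,CTT}. For $b=0$ spherically symmetric modes have been found in \cite{NB}. For finite $b$ there are exact modes which are localized in two directions and constant along the field \cite{NBS,Ng20}.

The three-dimensional equilibria in \cite{KMO,Hut21} are approximate. The obstacle is that the magnetic moment is not conserved for finite $b$, and resonances between the gyration and the bounce motion can release trapped electrons. The closest work is that of Ng \cite{Ng22}, who obtains three-dimensional modes of the Vlasov-Poisson-Amp\`ere system from a disk of particles, after the pattern of a flat galaxy. As far as we know, no nontrivial solution of \eqref{eq:V}--\eqref{eq:BC} with a bounded distribution function has been available for any $0<b<\infty$.

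Our starting point is the method by which Belyaeva, Gebhard and Skubachevskii \cite{BGS} confine a plasma inside a reactor. For an axisymmetric potential, in cylindrical coordinates $(r,\theta,z)$, the characteristic system
\begin{equation}\label{eq:char}
\dot x=v,\qquad\dot v=\nabla\varphi+b\,e_3\times v
\end{equation}
has the first integrals
\[
E=\tfrac12|v|^2-\varphi(x),\qquad I=r^2-\tfrac2b\,rv_\theta .
\]
In \cite{BGS} cutoff functions of $E$ and $I$ localize the particles, and the potential is obtained from a sub- and a supersolution. By matching two cutoff functions one can also make the charges of two populations cancel \cite[Remark 3.6]{BGS}. We use these ideas, but one of our two populations is a hole bounded by invariant tori.

By a \emph{stationary solution} we mean a pair $(f,\varphi)$ with $\varphi\in C^2(\R^3)$ and $f\ge0$ a bounded Borel function, such that $f$ is constant along every solution of \eqref{eq:char} and \eqref{eq:P} holds at every point. In particular \eqref{eq:V} holds in the sense of distributions. Our main result is the following.

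\begin{theorem}\label{thm:main}
There is an axisymmetric function $\Phi\in C^\infty(\R^3)$ with $0<\Phi\le Ce^{-|x|}$ and the following property. For every $b>0$ there are $\eps_0,C_b>0$ such that for every $\eps\in(0,\eps_0)$ the system \eqref{eq:V}--\eqref{eq:BC} has a stationary solution $(f,\varphi)$ with $\varphi=\eps\Phi$. Moreover, with $g:=f-M(|v|^2/2)$,
\begin{enumerate}[(i)]
\item $f=M(E)$ on every unbounded solution of \eqref{eq:char},
\item $|g(x,v)|\le C_b\,\eps^{-1/2}e^{-|x|/2}$ for all $(x,v)$,
\item $\|(1+|v|^2)g\|_{L^1(\R^6)}\le C_b\,\eps$ and $\|g\|_{L^2(\R^6)}\le C_b\,\eps^{1/4}$.
\end{enumerate}
\end{theorem}

Thus every neighborhood of the Maxwellian in $L^1\cap L^2$ contains a localized state whose electric field does not decay in time. The theorem extends to mobile ions, see Remark \ref{rem:ions}. Our modes have small amplitude and are at rest in the plasma, and their potential is largest on a ring. We make no claim about their stability or about the continuity of $f$.

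The classical integrals alone cannot produce such a solution.

\begin{proposition}\label{prop:nogo}
Let $b>0$ and let $(f,\varphi)$ be a stationary solution of \eqref{eq:V}--\eqref{eq:BC} with $\varphi$ axisymmetric and $f=\psi(E,I)$. Then $\varphi\equiv0$.
\end{proposition}

For $f=\psi(E)$ this is contained in \cite{NB,NBS}.

It is natural to deplete the Maxwellian inside invariant tori of \eqref{eq:char}. A fixed point argument for $\varphi$ then meets the difficulty that the tori are less regular than the potential. We therefore keep the potential fixed. We show that the density of a suitable hole is \emph{exactly} the density of a function of $E$ and $I$ carried by slow electrons. Moving electrons from the hole to these slow orbits leaves the charge unchanged. It creates a reservoir from which the deficit required by \eqref{eq:P} can be taken without making $f$ negative.

The remaining sections are arranged as follows. Section \ref{sec:two} deals with functions of $E$ and $I$ in general. In Section \ref{sec:potential} we choose the potential. Section \ref{sec:holes} constructs the holes and the populations that compensate them, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The KAM theorem we need is proved in Appendix \ref{sec:kam}.

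\section{Distribution functions of two integrals}\label{sec:two}

\subsection{Nonexistence}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
For given $I$ let $E_*(I)$ be the infimum over $r>0$ of $v_\theta^2/2=b^2(r^2-I)^2/(8r^2)$. Every pair $(E,I)$ with $E>E_*(I)$ is attained at points with arbitrarily large $|z|$. Hence \eqref{eq:BC} gives $\psi(E,I)=M(E)$ for such pairs. In particular $f=M(E)$ whenever $v_r^2+v_z^2>2\varphi(x)$.

If $\varphi(x)>0$, the integral of $M(E)$ over these velocities equals $1$, so $\Delta\varphi(x)\ge0$. If $\varphi(x)<0$, all velocities qualify, so $\Delta\varphi(x)=e^{\varphi(x)}-1<0$. The maximum principle yields $\varphi\equiv0$.
\end{proof}

\subsection{Prescribing the density}

From now on $\varphi=\eps\Phi$ and
\[
\delta:=\sqrt\eps/b,\qquad e:=-E/\eps,\qquad q:=\sqrt I .
\]
The substitution $v=\sqrt\eps\,w$ shows that $\eps^{-1/2}G(q,e)$ has the density $\eps(T_\delta G)(r,\Phi(x))$, where
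\begin{equation}\label{eq:T}
(T_\delta G)(r,u):=\int_{\R^3}G\Big(\sqrt{r^2-2\delta rw_1},\,u-\tfrac12|w|^2\Big)\,dw .
\end{equation}
We use this for $G$ vanishing for $e\le0$, and for $r$ in a compact subset of $(0,\infty)$ unless $G$ depends on $e$ only. Let $J^s$ be the Riemann-Liouville integral of order $s$ in the second variable, taken from $-\infty$, and let $J=J^1$. Then $T_0=(2\pi)^{3/2}J^{3/2}$.

For $\delta\neq0$ the inversion of $T_\delta$ requires analytic continuation of the density. This is familiar from stellar dynamics, and the formula below is a variant of those of Lynden-Bell \cite{LB} and Hunter and Qian \cite{HQ}. We need it for densities which are singular along a curve. Holomorphic functions are called real if they are real for real arguments.

\begin{definition}\label{def:edge}
An \emph{edge function} of order $\alpha\ge\frac12$ near $r_0>0$ is a function
\[
\rho(r,u)=A(r,u)\,(u-m(r))_+^\alpha .
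\]
Here, for some $\sigma>0$ and $u_0\ge m(r_0)$, the function $m$ is holomorphic on the disc $|r-r_0|<\sigma$, and $A$ is holomorphic on the product of this disc with the complex $\sigma$-neighborhood of $[m(r_0),u_0]$. Both are real and bounded.
\end{definition}

\begin{lemma}\label{lem:inv}
Let $\rho$ be an edge function. For small $\delta$ there are real holomorphic functions $m^\sharp(q)$, $B(q,e)$, defined near $q=r_0$, $e\in[m(r_0),u_0]$, such that
\begin{equation}\label{eq:G}
G:=(2\pi)^{-2}\,\partial_e^2\Big[B(q,e)\,(e-m^\sharp(q))_+^{\alpha+1/2}\Big]
\end{equation}
satisfies $T_\delta G=\rho$ for $r$ near $r_0$, as distributions in $u<u_0+\sigma/4$. The neighborhoods and the bound on $\delta$ depend only on $r_0$, $\sigma$ and bounds for $m$ and $u_0$.

The functions $m^\sharp,B$ depend holomorphically on $(\delta,m,A)$. Their values at $(q,e)$ are determined by the data within distance $O(\delta)$ of $\{q\}\times[m(q),e]$. For $\delta=0$ we have $m^\sharp=m$ and
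\begin{equation}\label{eq:B0}
B=\int_{-\sqrt2}^{\sqrt2}\big(1-\tfrac{p^2}2\big)^\alpha A\Big(q,\,m+(e-m)\big(1-\tfrac{p^2}2\big)\Big)\,dp .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The inverse.} Integration over $w_2,w_3$ gives $T_\delta=2\pi JS_\delta$, where
\[
(S_\delta G)(r,u):=\int_\R G\big(\sqrt{r^2-2\delta rw},\,u-\tfrac12w^2\big)\,dw .
\]
For purely imaginary $\delta$ we define the real integral
\begin{gather*}
(S^\sharp_\delta\rho)(q,e):=\int_\R\rho\big(r_w,\,e-\tfrac12w^2\big)k_w\,dw,\\
r_w:=i\delta w+\sqrt{q^2-\delta^2w^2},\qquad k_w:=1-\frac{i\delta w}{\sqrt{q^2-\delta^2w^2}} .
\end{gather*}
Only a bounded range of $w$ is involved.

For all small complex $\delta$, the function $\frac12w^2+m(r_w)$ differs from $\frac12w^2+m(q)$ by $O(\delta)$ on a large fixed disc. By the holomorphic Morse lemma it equals $m^\sharp(q)+\frac12s^2$ in a coordinate $s=w+O(\delta)$. Substituting $s=p\sqrt{e-m^\sharp}$ we obtain
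\begin{gather}
S^\sharp_\delta\rho=B\,(e-m^\sharp)_+^{\alpha+1/2},\label{eq:sharp}\\
B:=\int_{-\sqrt2}^{\sqrt2}\big(1-\tfrac{p^2}2\big)^\alpha\Big[A\big(r_w,e-\tfrac12w^2\big)k_w\frac{dw}{ds}\Big]_{s=p\sqrt{e-m^\sharp}}\,dp .\notag
\end{gather}
Odd powers of the root cancel, so $B$ is holomorphic in $(q,e,\delta)$. The second argument of $A$ equals $m(r_w)+(e-m^\sharp)(1-p^2/2)$, so it stays within $O(\delta)$ of $[m(q),e]$.

The functions $m^\sharp$ and $B$ are even in $\delta$ and real for imaginary $\delta$, hence also real for real $\delta$. For real $\delta$ we take \eqref{eq:sharp} as the definition of $S_\delta^\sharp\rho$. It remains to prove
\begin{equation}\label{eq:comp}
S_\delta S^\sharp_\delta\rho=2\pi J\rho ,
\end{equation}
because then $T_\delta G=(2\pi)^{-1}J\partial_u^2S_\delta S^\sharp_\delta\rho=\rho$.

\emph{Step 2: Reduction to Taylor series.} The same use of the Morse lemma shows that
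\[
S_\delta S^\sharp_\delta\rho=\tilde A_\delta\,(u-\tilde m_\delta)_+^{\alpha+1},
\]
where $\tilde A_\delta,\tilde m_\delta$ are holomorphic in $\delta$, $\tilde m_0=m$, and $\tilde m_\delta$ does not depend on $A$.

Suppose that \eqref{eq:comp} holds for the Taylor series in $\delta$, with distributions as coefficients. Take $A=1$. A first nonzero Taylor coefficient of $\tilde m_\delta-m$ would produce a singularity $(u-m)_+^\alpha$ which no other term of that order cancels. Thus $\tilde m_\delta=m$. For general $A$ all higher Taylor coefficients of $\tilde A_\delta$ then vanish, and \eqref{eq:comp} follows.

The Taylor series of the right-hand side of \eqref{eq:sharp} is obtained by formal differentiation. It is therefore the same along the real and the imaginary $\delta$-axis, and we may compute it by expanding under the integral sign. We have
\[
\int_\R w^{2j}h(u-\tfrac12w^2)\,dw=\sqrt{2\pi}\,(2j-1)!!\,J^{j+1/2}h(u).
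\]
Hence the series of $S_\delta$ and $S_\delta^\sharp$ are $\sqrt{2\pi}J^{1/2}\mathsf S_\tau$ and $\sqrt{2\pi}J^{1/2}\mathsf S^\sharp_\tau$ with $\tau=\delta^2J$, where
\begin{align*}
\mathsf S_\tau h(r)&=\sum_{j\ge0}\frac{\tau^j}{2^jj!}\,\partial_\xi^{2j}\,h\big(\sqrt{r^2-2r\xi}\big)\Big|_{\xi=0},\\
\mathsf S^\sharp_\tau h(q)&=\sum_{j\ge0}\frac{(-\tau)^j}{2^jj!}\,\partial_{\xi'}^{2j}\big[k\,h(r')\big]\Big|_{\xi'=0},
\end{align*}
with $r'=\xi'+\sqrt{q^2+\xi'^2}$ and $k=1-\xi'/\sqrt{q^2+\xi'^2}$. So we have to show that $\mathsf S_\tau\mathsf S^\sharp_\tau$ is the identity, as a formal power series in $\tau$.

\emph{Step 3: The formal identity.} For $\tau=i\hbar$ the series $\mathsf S_\tau\mathsf S^\sharp_\tau h(r)$ is the stationary phase expansion \cite[Section 7.7]{Hor} of
\[
\frac1{2\pi\hbar}\iint e^{i(\xi^2-\xi'^2)/(2\hbar)}\,k\,h(r')\,d\xi\,d\xi',\qquad q^2=r^2-2r\xi,
\]
with a cutoff equal to $1$ near the origin. Note that also $q^2=r'^2-2r'\xi'$. In the coordinates $X=r^2-r'^2$, $Y=1-q^4/(rr')^2$ one finds
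\[
\xi^2-\xi'^2=\tfrac14XY,\qquad k\,d\xi\,d\xi'=\frac{r}{8r'}\,dX\,dY .
\]
The amplitude does not depend on $Y$. So the expansion consists of its first term only, which is $h(r)$.
\end{proof}

Since the construction is local, the functions $G$ obtained near different points $r_0$ agree on overlaps.

\begin{corollary}\label{cor:smooth}
Let $\cK=\{(r,u):c\le u\le u_+(r)\}$ be a compact subset of $(0,\infty)^2$, with $u_+$ continuous. Let $d(r,u)$ be smooth near $\cK$, real holomorphic in $r$ on a fixed complex neighborhood, and zero for $u\le c+1$. For small $\delta$ there is a continuous function $G_d$ on a fixed neighborhood of $\cK$, zero for $e\le c+1$, with $T_\delta G_d=d$ on $\cK$. As $\delta\to0$ it converges uniformly to
\[
G_d^0:=(2\pi)^{-3/2}J^{1/2}\partial_u^2d .
\]
\end{corollary}

\begin{proof}
Write $d(r,u)=\frac12\int\partial_u^3d(r,m)(u-m)_+^2\,dm$. Apply Lemma \ref{lem:inv} with $\alpha=2$ to the integrand, for which $m^\sharp=m$, and integrate over $m$.
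\end{proof}

\section{The electric potential}\label{sec:potential}

Our potential is even in $z$, and we regard it as a function $\Phi(r,Z)$ of $r$ and $Z:=z^2$. Suppose that $\kappa:=-2\partial_Z\Phi>0$. The oscillation $\ddot z=\partial_z\Phi$ at $r=R$ with amplitude $\sqrt Z$ has the frequency $\Omega(R,Z)$ given by
\begin{equation}\label{eq:period}
\frac{2\pi}{\Omega(R,Z)}=4\int_0^1\Big(\int_{s^2}^1\kappa(R,Z\tau)\,d\tau\Big)^{-1/2}ds .
\end{equation}
If moreover $\partial_Z^2\Phi>0$, it follows that $\partial_Z\Omega<0$, also at $Z=0$, and that $\kappa(R,Z)\le\Omega(R,Z)^2\le\kappa(R,0)$.

For $0<2a<l<\frac14$ we define the \emph{core} and the \emph{box}
\[
\cD:=\{(r-1)^2+z^2\le a^2\},\qquad\cB:=\{|r-1|\le2l,\ |z|\le2l\}.
\]
We also put $c_*:=(2\pi)^{-3/2}\Gamma(3)/\Gamma(3/2)$, so that $T_\delta(c_*e_+^{1/2})=u_+^2$.

\begin{lemma}\label{lem:pot}
There are $a,l,\eta,c_1>0$, $\omega_1\ge1$ and a smooth axisymmetric function $\Phi$, even in $z$, with $0<\Phi\le Ce^{-|x|}$ and the following properties.
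\begin{enumerate}[(a)]
\item The set $\cT:=\{\Phi\ge c_1\}$ is compact and does not meet the axis, and $\partial_Z\Phi<0$ on $\cT$.
\item Near $\cB$ the function $\Phi$ is a polynomial in $(r,Z)$ with $\Phi>c_1+3$ and $\partial_Z^2\Phi>0$.
\item $\Omega>\omega_1+1$ on $\cD$. On the set $\{|R-1|\le l,\ 0\le Z\le l^2\}$ we have $\Omega<\omega_1-1$ whenever $|R-1|=l$ or $Z=l^2$.
\item $\Delta\Phi=\Phi+\eta\Phi^2+d(r,\Phi)$, where $d$ satisfies the assumptions of Corollary \ref{cor:smooth} with $c=c_1$ and
\[
\cK:=\{(r,u):c_1\le u\le\Phi(r,0)\}.
\]
\item $|G_d^0(r,\Phi(x))|\le\gamma:=\frac14\eta c_*\sqrt{c_1}$ for all $x\in\cT\setminus\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A screened ring.} Let $\Gamma$ be the circle $\{r=1,z=0\}$, let $Y(s)=e^{-\sqrt s}/\sqrt s$, and put
\[
\Phi_Y(x):=\int_\Gamma Y(|x-x'|^2)\,dx' .
\]
This function solves $\Delta\Phi_Y=\Phi_Y$ away from $\Gamma$ and tends to infinity at $\Gamma$. Choose $c_1$ larger than its maximum on the axis, and then $l$ so small that $\Phi_Y>c_1+4$ on $\cB$.

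Let $F\in C^\infty([0,\infty))$ satisfy $F'<0<F''$ and $F=Y$ on $[a^2,\infty)$. Define $\Phi_*$ like $\Phi_Y$, with $F$ in place of $Y$. Then $\Phi_*=\Phi_Y$ outside $\cD$, and $\partial_Z\Phi_*<0<\partial_Z^2\Phi_*$ everywhere. By monotonicity $\Phi_*>c_1+4$ on $\cB$.

For $\Phi_*$ the frequency on $|R-1|=l$ is bounded independently of $a$. The same holds on $Z=l^2$, as one sees by keeping only $s\ge\frac12$ in \eqref{eq:period}. This fixes $\omega_1$. On $\cD$ we have $\kappa\ge4a|Y'(4a^2)|\ge ca^{-2}$. So (c) holds for $\Phi_*$ if $a$ is small. We fix such an $a$.

\emph{Step 2: A nonlinear term.} Consider
\begin{equation}\label{eq:eta}
-\Delta\Phi_\eta+\Phi_\eta+\eta\Phi_\eta^2=(1-\Delta)\Phi_* .
\end{equation}
The right-hand side is supported in $\cD$, and $\Phi_*$ is a supersolution. Since $\Phi_*$ is comparable to $e^{-|x|}/(1+|x|)$, we have $(1-\Delta)^{-1}\Phi_*^2\le C\Phi_*$. Hence for small $\eta$ the map
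\[
\Psi\mapsto\Phi_*-\eta(1-\Delta)^{-1}\Psi^2
\]
preserves the order interval $\frac12\Phi_*\le\Psi\le\Phi_*$ and is a contraction there in the norm $\sup|\Psi/\Phi_*|$.

Its fixed point $\Phi_\eta$ solves \eqref{eq:eta} and has the symmetries of $\Phi_*$. By elliptic regularity it is smooth and converges to $\Phi_*$ in $C^\infty_{\rm loc}$ as $\eta\to0$. Outside $\cD$ it solves an analytic elliptic equation, so it is real analytic there \cite{Hopf}. Away from the axis these statements also hold in the variables $(r,Z)$, by evenness. We fix $\eta$ so small that the strict inequalities of Step 1 persist on the compact set $\cT_*:=\{\Phi_*\ge c_1\}$.

\emph{Step 3: An analytic core.} Let $\Pi(r,Z)$ be a polynomial which is $C^4$-close to $\Phi_\eta$ on $\cT_*$. Let $\chi$ be smooth with $\chi(u)=0$ for $u\le c_1+2$ and $\chi(u)=1$ for $u\ge c_1+3$. Put $\Phi=\Phi_\eta$ outside $\cT_*$, and define $\Phi$ on $\cT_*$ by
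\[
\Phi=\Phi_\eta+\chi(\Phi)(\Pi-\Phi_\eta).
\]
By the implicit function theorem $\Phi$ is smooth and tends to $\Phi_\eta$ in $C^4$ as $\Pi\to\Phi_\eta$. It equals $\Phi_\eta$ where $\Phi\le c_1+2$, and it equals $\Pi$ near $\cB$. This gives (a)--(c).

The level set $\Phi=u$ is the graph $Z=Z(r,u)$ determined by $\Phi_\eta+\chi(u)(\Pi-\Phi_\eta)=u$. This equation is analytic in $(r,Z)$, because the level sets with $u\le c_1+3$ avoid $\cD$. So $Z(r,u)$ extends to a neighborhood of $\cK$, smoothly in $u$ and holomorphically in $r$. The function $d=\Delta\Phi-\Phi-\eta\Phi^2$ is a rational expression in $r$, $u$, $Z(r,u)$ and the derivatives of $Z$. It vanishes for $u\le c_1+2$. This proves (d).

Finally, $G^0_d(r,\Phi(x))$ involves $\partial_u^2d$ only at points with the same $r$ and larger $|z|$. If $x\notin\cD$, these points lie outside $\cD$. There $d\to0$ in $C^2$ as $\Pi\to\Phi_\eta$, by \eqref{eq:eta}. This gives (e).
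\end{proof}

The function $\Phi$ is now fixed. It does not depend on $b$ or $\eps$.

\section{Holes bounded by invariant tori}\label{sec:holes}

We fix $b>0$ and a small number $\varrho_0>0$, and afterwards let $\eps\to0$. We put $\nu:=1/\delta=b/\sqrt\eps$.

\subsection{Reduction to a planar system}

We replace $E$ and $I$ by the first integrals
\[
\lambda=(R,\varrho),\qquad\varrho:=\sqrt{2E}/b,\qquad R:=\sqrt{I+\varrho^2},
\]
and consider the range $\varrho_0\le\varrho\le2\varrho_0$, $|R-1|\le l$. For $\eps=0$ these are the Larmor radius and the distance of the guiding center from the axis.

For fixed $I$ the motion of $(r,v_r,z,v_z)$ has the Hamiltonian
\[
E=\tfrac12v_r^2+\frac{b^2(r^2-I)^2}{8r^2}+\tfrac12v_z^2-\eps\Phi .
\]
The first two terms describe a gyration with frequency $b$. They equal $b\mathcal J$ in analytic action-angle variables $(t,\mathcal J)$, where $t$ is the phase of the gyration. We put $v_z=\sqrt\eps\,y$ and solve the energy relation for $b\mathcal J=E-\eps h$. This gives
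\[
h=\tfrac12y^2-\Phi(r(t,\lambda),z^2)+O(\eps),\qquad r(t,\lambda)^2=R^2+\varrho^2+2R\varrho\cos t .
\]
In the time $s=t/\nu$ the motion on the energy level is $dz/ds=\partial_yh$, $dy/ds=-\partial_zh$. All orbits considered lie in $\cB$. Hence $h$ is holomorphic on a fixed complex neighborhood, and error terms are uniform there.

Let $\bar\Phi(Z,\lambda)$ be the mean of $\Phi(r(t,\lambda),Z)$ over $t$. The canonical transformation
\[
y=\tilde y+\nu^{-1}\partial_z\int_0^t(\Phi-\bar\Phi)\,dt'
\]
turns $h$ into $\bar h+O(\sqrt\eps)$, where $\bar h=\frac12\tilde y^2-\bar\Phi(z^2,\lambda)$. Let $\Omega(R,Z,\varrho)$ be the frequency of the orbit of $\bar h$ with amplitude $\sqrt Z$. By \eqref{eq:period} it is analytic, also across $Z=0$, and $O(\varrho_0)$-close to $\Omega(R,Z)$ in $C^1$. So for small $\varrho_0$ we have $\partial_Z\Omega\le-c<0$, and Lemma \ref{lem:pot}(c) holds with $\omega_1\pm\frac12$ in place of $\omega_1\pm1$. We fix $\omega_2>\max\Omega+1$.

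Next we introduce analytic symplectic coordinates $\zeta\in\R^2$ in which $\bar h$ is rotation invariant. This is classical and can be done as follows. An odd analytic substitution $z\mapsto\xi$ gives $\bar h=\frac12(\xi^2+\tilde y^2)+{\rm const}$ and $dz\wedge d\tilde y=j\,d\xi\wedge d\tilde y$ with $j>0$ even. Write $j=\bar j+\partial_\theta j_1$, where $\theta$ is the polar angle, $\bar j$ is the mean over circles, and $j_1$ has mean zero. Rotating each point by the angle $j_1/\bar j$ replaces $j$ by $\bar j$, and a radial stretching replaces $\bar j$ by $1$. These maps are odd and analytic, also in $\lambda$.

We arrive at a Hamiltonian
\[
N(\zeta,\lambda)+P(\zeta,t,\lambda),\qquad dt/ds=\nu ,
\]
where $N$ is rotation invariant and $P=O(\sqrt\eps)$ is even in $\zeta$. Let $\cX$ be the compact set of all $(\zeta,\lambda)$ with $\lambda$ in the above range and amplitude at most $l$.

\subsection{Invariant hypersurfaces}

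Let $\cX_\sigma$ denote the set of complex $(\zeta,t,\lambda)$ with ${\rm dist}((\zeta,\lambda),\cX)<\sigma$ and $|{\rm Im}\,t|<\sigma$. Functions on it are $2\pi$-periodic in $t$. Define
\[
\cC:=\big\{\omega\in[\omega_1,\omega_2]:\ |k\nu+n\omega|\ge(|k|+|n|)^{-2}\ \text{for all }(k,n)\in\Z^2\setminus\{0\}\big\}.
\]
For large $\nu$ a violation requires $k\ne0$ and $|n|$ comparable to $|k|\nu$. Each such pair removes an interval of length at most $2|n|^{-3}$. Hence
\begin{equation}\label{eq:measure}
\big|[\omega_1,\omega_2]\setminus\cC\big|=O(\nu^{-2}).
\end{equation}

\begin{theorem}\label{thm:kam}
Let $N$ be real, bounded and holomorphic on $\cX_\sigma$, rotation invariant and independent of $t$, with frequency $\Omega$. There is $\mu_0>0$, independent of $\nu\ge1$, with the following property. Let $P$ be real holomorphic on $\cX_\sigma$, even in $\zeta$, and $|P|\le\mu\le\mu_0$. Then there are real holomorphic functions $D_\omega$ on $\cX_{\sigma/4}$, $\omega\in[\omega_1,\omega_2]$, even in $\zeta$, with
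\[
|D_\omega|\le\mu^{1/4},\qquad|D_\omega-D_{\omega'}|\le\mu^{1/4}|\omega-\omega'|,
\]
such that for $\omega\in\cC$ the real zero set of
\[
\Theta_\omega:=\omega-\Omega+D_\omega
\]
is locally invariant under the flow of $N+P$, $dt/ds=\nu$.
\end{theorem}

It is essential that $\Theta_\omega$ is holomorphic also at $\zeta=0$, where the tori shrink to periodic orbits. This lets a hole end in the radial direction without a non-analytic cutoff. The proof is in Appendix \ref{sec:kam}.

Let $\cH_\omega$ be the set of all $(x,v)$ whose coordinates satisfy $(\zeta,\lambda)\in\cX$ and $\Theta_\omega<0$. For small $\eps$ we have $\Theta_\omega>0$ where the amplitude equals $l$ or $|R-1|=l$. Therefore, for $\omega\in\cC$, the bounded set $\cH_\omega$ is invariant under \eqref{eq:char}.

Choose a smooth cutoff function $\psi\ge0$ supported in $[\frac12b^2\varrho_0^2,2b^2\varrho_0^2]$ with $2\pi\int\psi\,dE=1$, and put
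\begin{equation}\label{eq:gh}
g_h(x,v):=\psi(E)\,\big|\{\omega\in\cC:(x,v)\in\cH_\omega\}\big| .
\end{equation}
This function is nonnegative, bounded uniformly in $\eps$, compactly supported and constant along \eqref{eq:char}.

\subsection{The density of a hole}

For fixed $x$ we parametrize the velocities by
\[
(v_r,v_\theta)=\sqrt{2E+2\eps\Phi-\eps y^2}\,(\cos\vartheta,\sin\vartheta),\qquad v_z=\sqrt\eps\,y .
\]
Then $dv=\sqrt\eps\,dE\,d\vartheta\,dy$, and therefore
\begin{equation}\label{eq:rhoh}
\int g_h\,dv=\sqrt\eps\,\rho_h,\qquad\rho_h:=\iint\psi(E)\int_\cC\cL\,d\omega\,dE\,d\vartheta .
\end{equation}
Here $\cL=\cL(x;E,\vartheta,\omega)$ is the measure of the set of all $y$ with $(x,v)\in\cH_\omega$. It vanishes for $x\notin\cB$. At $\eps=0$ this parametrization gives
\begin{equation}\label{eq:R}
R^2=r^2+\varrho^2-2r\varrho\sin\vartheta .
\end{equation}

\begin{lemma}\label{lem:edge}
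Every point $(r,E,\vartheta,\omega)$ has a neighborhood in which, for small $\eps$, either $\cL$ vanishes, or
\[
\cL=A(r,u)\,(u-m(r))_+^{1/2},\qquad u=\Phi(x),
\]
is an edge function with $\sigma$ independent of $\eps$ and $u_0\ge\Phi(r,0)$.

As $\eps\to0$, the functions $m$ and $A$ converge uniformly on their complex domains to limits $m^0$ and $A^0$. The function $m^\sharp$ of Lemma \ref{lem:inv} converges to $m^0$ in the Lipschitz norm with respect to $(\vartheta,\omega)$. With $R$ from \eqref{eq:R},
\[
m^0=\Phi(r,Z_\omega),\qquad\text{where }\ \Omega(R,Z_\omega,\varrho)=\omega .
\]
For real arguments, and with constants independent of $\varrho_0$,
\begin{equation}\label{eq:limitbounds}
c\le\partial_\omega m^0\le c^{-1},\qquad|A^0-2\sqrt2|+|\partial_uA^0|+|\partial^2_uA^0|\le C\varrho_0 .
\end{equation}
\end{lemma}

\begin{proof}
If $|R-1|\ge l$ or $\Omega(R,0,\varrho)<\omega$ at the given point, then $\cL=0$ nearby for small $\eps$. Otherwise there is a unique $Z_\omega\in[0,l^2)$, and it continues holomorphically to nearby parameters.

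Regard $\Theta_\omega$ as a function of $(r,z,y,E,\vartheta)$. It is a holomorphic function of these variables, of $\omega$ and $\sqrt\eps$, and of $D=D_\omega$, which we treat as an independent element of the Banach space of bounded, even, holomorphic functions. Since $\partial_Z\Omega<0$, for $\eps=0$ and $D=0$ it equals
\[
\tfrac12y^2-Q^0,\qquad Q^0:=\bar\Phi(z^2,\lambda)-\bar\Phi(Z_\omega,\lambda),
\]
times a holomorphic factor which is positive for real arguments.

Let $z^2$ be close to $[0,Z_\omega]$. By Rouch\'e's theorem, for small $\eps$ and $D$ the function $\Theta_\omega$ has exactly two zeros $y_\pm$ in a thin complex neighborhood of the relevant real $y$-interval. For all other real $(z,y)$ in question it is positive. The symmetric function $Q:=(y_+-y_-)^2/8$ is holomorphic in all the variables and close to $Q^0$. For real data the two zeros are real or complex conjugate, so that
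\[
\cL=2\sqrt{2Q_+}\,.
\]

The symmetry $(z,y)\mapsto(-z,-y)$ shows that $Q$ is even in $z$. So it is holomorphic in $(r,Z)$, and hence in $(r,u)$. At $\eps=0$ the parameter $\lambda$ does not depend on $z$. Thus
\[
\partial_uQ^0=\partial_Z\bar\Phi/\partial_Z\Phi=1+O(\varrho_0),
\]
and the higher $u$-derivatives are $O(\varrho_0)$. It follows that $Q$ has a simple zero $u=m(r)$. We put $A=(8Q/(u-m))^{1/2}$. Together with $\partial_\omega m^0=\partial_Z\Phi/\partial_Z\Omega$, this gives \eqref{eq:limitbounds}.

Finally, $m^\sharp$ is a holomorphic function of $(q,E,\vartheta,\omega,\sqrt\eps,D)$ which reduces to $m^0$ for $\eps=0$, $D=0$. The Lipschitz convergence follows from Cauchy's estimates and the two bounds for $D_\omega$ in Theorem \ref{thm:kam}.
\end{proof}

\subsection{Compensation of the charge}

Let $\cK_\cD:=\{(r,\Phi(x)):x\in\cD\}\subset\cK$.

\begin{proposition}\label{prop:shadow}
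There are $c_2,C_2>0$, independent of $\varrho_0$, such that the following holds for each small $\varrho_0$ and all sufficiently small $\eps$. There is a Borel function $G_h$ on a neighborhood of $\cK$, zero for $e\le c_1$, with $T_\delta G_h=\rho_h$ on $\cK$ and
\[
-C_2\varrho_0\le G_h\le C_2 .
\]
On a neighborhood of $\cK_\cD$ we have $G_h\ge c_2-C_2\varrho_0$. Both neighborhoods are independent of $\eps$.
\end{proposition}

\begin{proof}
Cover the compact set of parameters by finitely many of the neighborhoods of Lemma \ref{lem:edge}. Where $\cL$ is an edge function, Lemma \ref{lem:inv} gives the preimage
\begin{equation}\label{eq:single}
\frac1{4\pi^2}\Big[B(q,m^\sharp)\,\boldsymbol\delta(e-m^\sharp)+\mathbf 1_{\{e>m^\sharp\}}\big(2\partial_eB+(e-m^\sharp)\partial_e^2B\big)\Big],
\end{equation}
where $\boldsymbol\delta$ is the Dirac measure. Where $\cL$ vanishes we take the preimage $0$. These choices agree near $\cK$: on an overlap of the two cases $m^0-\Phi(r,0)$ has a positive lower bound.

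Let $G_h$ be the integral of \eqref{eq:single} with respect to the measure in \eqref{eq:rhoh}. It vanishes for $e\le c_1$ by Lemma \ref{lem:pot}(b). By \eqref{eq:B0} and \eqref{eq:limitbounds}, for small $\eps$ we have $B=2\pi+O(\varrho_0)$, while $\partial_eB$ and $\partial_e^2B$ are $O(\varrho_0)$. So the second term in \eqref{eq:single} contributes $O(\varrho_0)$ to $G_h$.

For fixed $(q,E,\vartheta)$ the map $\omega\mapsto m^\sharp$ is increasing, with difference quotients in $[c/2,2/c]$. Let $\omega_*$ be the solution of $m^\sharp=e$, if there is one. The first term in \eqref{eq:single} then contributes the function
\begin{equation}\label{eq:spike}
\frac1{4\pi^2}\iint\psi(E)\,\mathbf 1_\cC(\omega_*)\,\frac{B}{\partial_\omega m^\sharp}\Big|_{\omega=\omega_*}\,dE\,d\vartheta .
\end{equation}
To have it defined everywhere we use the upper Dini derivative. The function \eqref{eq:spike} is nonnegative and bounded independently of $\varrho_0$ and $\eps$. This proves the two-sided bound.

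The identity $T_\delta G_h=\rho_h$ holds for every $r$ in the sense of distributions in $u$. Both sides are continuous in $u$, so it holds pointwise on $\cK$.

It remains to bound \eqref{eq:spike} from below for $(q,e)$ in a small compact neighborhood of $\cK_\cD$. Write $e=\Phi(q,Z)$. By Lemma \ref{lem:edge}, the function $\vartheta\mapsto\omega_*$ converges in the Lipschitz norm, uniformly in $(q,e,E)$, to
\[
\omega^0(\vartheta):=\Omega\big(\sqrt{q^2+\varrho^2-2q\varrho\sin\vartheta},\,Z,\,\varrho\big),
\]
whose values lie in a compact subset of $(\omega_1,\omega_2)$.

The analytic function $R\mapsto\Omega(R,Z,\varrho)$ is larger than $\omega_1$ at $R=q$ and smaller than $\omega_1$ at $R=1+l$. Hence $\omega^0$ is a nonconstant analytic function of $\vartheta$. By compactness there are $n_0$ and $c'>0$ such that, for every $(q,e,E)$, we have $|\partial_\vartheta\omega^0|\ge c'$ on at most $n_0$ intervals of total length at least $3\pi/2$.

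For small $\eps$ the function $\omega_*$ is monotone on each of these intervals, with difference quotients of modulus at least $c'/2$. By \eqref{eq:measure}, the part of these intervals where $\omega_*\notin\cC$ has measure $O(n_0\nu^{-2}/c')$. So $\omega_*\in\cC$ on a set of angles of measure at least $\pi$. Since $B\ge\pi$ and $\partial_\omega m^\sharp\le2/c$, the function \eqref{eq:spike} is at least $c_2:=c/(16\pi)$.
\end{proof}

\section{Localized solutions}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be the function of Lemma \ref{lem:pot} and let $b>0$. Choose $\Lambda>0$ with $\Lambda c_2\ge\max_\cK|G_d^0|+1$, and then $\varrho_0$ with $\Lambda C_2\varrho_0\le\gamma$. For small $\eps$ put
\[
G(q,e):=\eta c_*e_+^{1/2}+G_d(q,e)+\Lambda G_h(q,e).
\]
The last two terms are zero for $e\le c_1$. A point $(x,v)$ with $e>c_1$ has $(r,e)\in\cK$, $|v|=O(\sqrt\eps)$ and $q=r+O(\delta)$. Hence $G(q,e)$ is a well defined function of $E$ and $I$ on the whole phase space, and it vanishes for $E\ge0$.

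We claim that $G\ge0$. This is clear for $e\le c_1$. For $e>c_1$ the first term is at least $4\gamma$. Near $\cK_\cD$ we have $G_d+\Lambda G_h\ge-\gamma$, by the choice of $\Lambda$ and Proposition \ref{prop:shadow}. Near the rest of $\cK$ we have $G_d\ge-2\gamma$ by Lemma \ref{lem:pot}(e) and Corollary \ref{cor:smooth}, while $\Lambda G_h\ge-\gamma$. This proves the claim.

Next let
\[
M_1(E):=M(E)-(2\pi)^{-3/2}\sum_{k\ge2}\frac{(-E)_+^{k-3/2}}{\Gamma(k-1/2)} .
\]
Since $\varphi>0$, termwise integration gives
\[
\int M_1(E)\,dv=e^\varphi-\sum_{k\ge2}\frac{\varphi^k}{k!}=1+\varphi .
\]
For small $\eps$ we have $M_1>0$ on the range $E\ge-\eps\max\Phi$. We now define
\begin{equation}\label{eq:f}
f:=M_1(E)+\eps^{-1/2}G(q,e)-\Lambda\sqrt\eps\,g_h .
\end{equation}
This function is bounded and constant along \eqref{eq:char}. On the support of $g_h$ we have $M_1(E)\ge M(2b^2\varrho_0^2)$, so $f\ge0$ for small $\eps$. By \eqref{eq:T}, \eqref{eq:rhoh}, Corollary \ref{cor:smooth}, Proposition \ref{prop:shadow} and Lemma \ref{lem:pot}(d),
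\[
\int f\,dv=1+\eps\Phi+\eps\big(\eta\Phi^2+d+\Lambda\rho_h\big)-\eps\Lambda\rho_h=1+\Delta\varphi .
\]
So $(f,\varphi)$ is a stationary solution.

The function $f$ differs from $M(E)$ only where $E<0$ or $g_h\ne0$. All trajectories in these sets are bounded, which proves (i).

For (ii) and (iii) we split $g$ into three parts.
\begin{itemize}
\item The difference $M(E)-M(|v|^2/2)$ is bounded by $C\eps\Phi\,M(|v|^2/2)$.
\item The terms $M_1-M$ and $\eps^{-1/2}G$ are bounded by $C\eps^{-1/2}\Phi^{1/2}$ and supported in $|v|^2\le2\eps\Phi$.
\item The last term in \eqref{eq:f} is $O(\sqrt\eps)$ and supported in a fixed compact set. Its integral is $O(\eps)$.
\end{itemize}
Together with $\Phi\le Ce^{-|x|}$, these bounds give (ii) and (iii), and hence \eqref{eq:BC}.
\end{proof}

\begin{remark}\label{rem:ions}
Mobile ions of any mass and temperature can be included by giving them a Maxwellian distribution in their own energy. Their density is then $e^{-\tau\varphi}$ with some $\tau>0$. After a rescaling of lengths and of $b$, equation \eqref{eq:P} becomes
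\[
(1+\tau)\Delta\varphi=\int f\,dv-e^{-\tau\varphi}.
\]
It suffices to multiply the last two terms in \eqref{eq:f} by $1+\tau$, and to change the coefficients of the series in $M_1$ so that its density is $e^{-\tau\varphi}+(1+\tau)\varphi=1+\varphi+O(\varphi^2)$.
\end{remark}

\appendix
\section{A proof of the KAM theorem}\label{sec:kam}

We follow the scheme of Arnold \cite{Arn}, with a counterterm as in Moser \cite{Mos} and with dependence on the frequency as in P\"oschel \cite{Pos}. Counterterms which are analytic at an elliptic point also appear in \cite{EFK}. We include the proof because we need constants that do not depend on $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:kam}]
Let $L=\frac12(\zeta_1^2+\zeta_2^2)$, let $\mathsf R_\theta$ be its flow, and let $\partial_\theta$ be the derivative along this flow. A rotation invariant holomorphic function $F$ satisfies $\zeta_2\partial_1F=\zeta_1\partial_2F$. Hence $\nabla_\zeta F=\Omega[F]\,\zeta$ with an invariant holomorphic function $\Omega[F]$. By Cauchy's estimate and the maximum principle, $|\Omega[F]|\le Cs^{-2}\sup|F|$ at distance $s$ from the boundary of the domain.

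We introduce a parameter $\kappa$ and consider $H_0=N+\kappa L+P$. Put
\[
\mu_j=\mu^{(3/2)^j},\qquad K_j=\mu_j^{-1/100},\qquad h_j=K_j^{-4},\qquad\sigma_j=\sigma\big(\tfrac12+2^{-j-2}\big).
\]
Let $O_j$ be the complex $h_j/2$-neighborhood of $\cC$. All constants below are independent of $j$, $\mu$ and $\nu$.

\emph{The inductive statement.} We construct rotation invariant holomorphic functions $\kappa_j(\zeta,\lambda,\omega)$, $\omega\in O_j$, and Hamiltonians $H_j=N_j+P_j$ on
\[
V_j:=\big\{(\zeta,t,\lambda,\kappa):(\zeta,t,\lambda)\in\cX_{\sigma_j},\ |\kappa-\kappa_j(\zeta,\lambda,\omega)|<h_j\text{ for some }\omega\in\cC\big\}.
\]
Here $|P_j|\le\mu_j$, and $N_j$ is invariant and independent of $t$. The frequency $\Omega_j:=\Omega[N_j]$ satisfies
\[
\Omega_j(\zeta,\lambda,\kappa_j)=\omega,\qquad|\partial_\kappa\Omega_j-1|\le\tfrac14,\qquad|\nabla\Omega_j|\le C .
\]
We start with $\kappa_0=\omega-\Omega$.

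\emph{The step.} Expand $P_j=\sum P_{kn}$, where $P_{kn}$ is multiplied by $e^{i(kt'+n\theta)}$ under $(\zeta,t)\mapsto(\mathsf R_\theta\zeta,t+t')$. Let $P^{\le}$ be the sum over $|k|+|n|\le K_j$.

Put $s_j=(\sigma_j-\sigma_{j+1})/4$. Shifts and rotations with imaginary part at most $cs_j$ map the part of $V_j$ over $\cX_{\sigma_j-s_j}$ into $V_j$. So on this part $|P_{kn}|\le\mu_je^{-cs_j(|k|+|n|)}$, and $|P_j-P^\le|\le\mu_j^2$ if $\mu$ is small.

On $V_j$ we have $|\Omega_j-\omega|\le2h_j$ for some $\omega\in\cC$. Hence $|k\nu+n\Omega_j|\ge\frac12K_j^{-2}$ for $0<|k|+|n|\le K_j$. The function
\[
S:=\sum_{0<|k|+|n|\le K_j}\frac{P_{kn}}{i(k\nu+n\Omega_j)}
\]
therefore satisfies $|S|\le C\mu_j/h_j$ and
\[
\nu\partial_tS+\{S,N_j\}=P^\le-P_{00}.
\]

Let $\Psi_j^s$ be the Hamiltonian flow of $S$ with $t,\lambda,\kappa$ frozen. The canonical transformation $\Psi_j:=\Psi_j^1$ turns $H_j$ into $N_{j+1}+P_{j+1}$, where $N_{j+1}=N_j+P_{00}$ and
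\[
P_{j+1}=P_j-P^\le+\int_0^1\big\{P_j-(1-s)(P^\le-P_{00}),\,S\big\}\circ\Psi_j^s\,ds .
\]
The number $\nu$ enters this formula only through the divisors in $S$.

Consider the points over $\cX_{\sigma_{j+1}}$ with $|\kappa-\kappa_j|<h_j/2$. Since $\nabla\kappa_j$ is bounded, Cauchy's estimates apply there on balls of radius $ch_j$. They give
\[
|\Psi_j-{\rm id}|+|\Omega_{j+1}-\Omega_j|\le C\mu_jh_j^{-2},
\]
the bound $C\mu_jh_j^{-3}$ for the first derivatives of these differences, and
\[
|P_{j+1}|\le C\mu_j^2h_j^{-4}\le\mu_{j+1}.
\]
For $\omega\in O_{j+1}$ the equation $\Omega_{j+1}=\omega$ therefore has a holomorphic solution $\kappa_{j+1}$ with $|\kappa_{j+1}-\kappa_j|\le C\mu_jh_j^{-2}$. The set $V_{j+1}$ consists of points of the kind just considered, and $\Psi_j$ maps it into $V_j$. Since $\sum_j\mu_jh_j^{-3}$ is small, the bounds for $\nabla\Omega_j$ persist. Reality and evenness in $\zeta$ are preserved.

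\emph{The limit.} The maps $\Psi_0\circ\dots\circ\Psi_{j-1}$ have derivatives bounded by $2$. Let $U_j(\zeta,t,\lambda,\omega)$ be the $\zeta$-component of this map at $\kappa=\kappa_j(\zeta,\lambda,\omega)$. On $\cX_{\sigma/2}\times O_{j+1}$ we have
\[
|U_{j+1}-U_j|+|\kappa_{j+1}-\kappa_j|\le\mu_j^{3/4}.
\]
By Cauchy's estimate in $\omega$, these increments have Lipschitz constants at most $C\mu_j^{3/4}/h_{j+1}\le\mu_j^{1/2}$ on $\cC$. So for $\omega\in\cC$ the limits
\[
U=\zeta+O(\mu^{1/2}),\qquad\kappa_\infty=\omega-\Omega+O(\mu^{1/2})
\]
exist and are holomorphic on $\cX_{\sigma/2}$. The error bounds also hold for the Lipschitz constants in $\omega$.

At $\kappa=\kappa_j$ the Hamiltonian vector field of $H_j$ is $\omega\partial_\theta+O(\mu_j/h_j)$, and $\kappa_j$ is rotation invariant. Passing to the limit, we find that $(\omega\partial_\theta+\nu\partial_t)U$ is the Hamiltonian vector field of $N+\kappa L+P$ at the point $U$, for the parameter value $\kappa=\kappa_\infty(\zeta,\lambda,\omega)$.

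The map $\zeta\mapsto U$ has a holomorphic inverse on $\cX_{\sigma/4}$. We define $\Theta_\omega:=\kappa_\infty\circ U^{-1}$. If $\kappa_\infty(\zeta,\lambda,\omega)=0$, then
\[
s\mapsto U(\mathsf R_{\omega s}\zeta,\,t+\nu s,\,\lambda,\,\omega)
\]
is a trajectory of $N+P$, and it stays in $\{\Theta_\omega=0\}$. The functions $D_\omega=\Theta_\omega-\omega+\Omega$ satisfy the stated bounds for $\omega\in\cC$. We extend them affinely across the gaps of $\cC$, and as constants beyond its extreme points, which preserves the bounds.
\end{proof}

\end{document}
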